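\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{Classification of nonorientable regular embeddings of Cartesian powers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An embedding of a graph in a closed surface is regular if its automorphism group is transitive on flags. Jones and Kwon classified the nonorientable regular embeddings of the Hamming graphs, the Cartesian powers of complete graphs. We replace the complete graph with an arbitrary connected graph $X$. For $d\ge3$ we show that $X^d$ has such an embedding if and only if $X$ is a non-bipartite Cayley graph whose generators are permuted dihedrally by group automorphisms, and we construct and enumerate all the embeddings. This criterion fails infinitely often for $d=2$. In that case we classify the embeddings when $X$ has prime valency.
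\end{abstract}

\section{Introduction}

A \emph{map} $\M$, that is, a cellular embedding of a graph $\Gamma$ in a closed surface, is \emph{regular} if $G=\Aut\M$ is transitive on its flags. Our graphs are finite, simple and connected, with at least two vertices, and permutations act on the left.

We use the standard algebraic description of regular maps (see~\cite{GNSS}). Suppose that $\Gamma$ has valency $N\ge3$. Its regular embeddings are given by the \emph{admissible triples} $(R,\tau,L)$ of automorphisms of $\Gamma$. These satisfy the following conditions, for some vertex $v$ with neighbours $w_a$ $(a\in\Z_N)$:
\begin{enumerate}
\item[(i)] $R$ and $\tau$ fix $v$, with $Rw_a=w_{a+1}$ and $\tau w_a=w_{-a}$;
\item[(ii)] $L$ is an involution which commutes with $\tau$ and transposes $v$ and $w_0$;
\item[(iii)] the stabiliser of $v$ in $G=\langle R,\tau,L\rangle$ is $\langle R,\tau\rangle$, and has order $2N$.
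\end{enumerate}
Here $R$ is a rotation about $v$, while $\tau$ is the reflection in the edge $vw_0$ and $L$ is the half-turn about its midpoint. Two regular maps are isomorphic precisely when some isomorphism of their groups matches their triples.

A closed walk of length $l$ from $v$ gives a relation
\begin{equation}\label{walk}
R^{a_l}L\cdots R^{a_1}LR^{a_0}=1\ \hbox{ or }\ \tau,
\end{equation}
as it preserves or reverses orientation. The map is orientable if and only if $\tau\notin G^+:=\langle R,L\rangle$, and then $G^+$ acts regularly on arcs. Replacing $L$ with $L\tau$ gives the \emph{Petrie dual}, an embedding of the same graph in which exactly the closed walks of odd length change their effect on orientation.

Nonorientable regular embeddings have been determined for complete graphs by James~\cite{Ja} and Wilson~\cite{Wi}, for cubes by Kwon and Nedela~\cite{KN}, for complete bipartite graphs by Kwak and Kwon~\cite{KK}, and for graphs of prime square order by Du and Kwak~\cite{DK}. More recently, Jones and Ma\v caj~\cite{JM} have treated vertex-primitive regular maps. The closest work to ours concerns the Hamming graphs $H(d,n)=K_n^d$. Jones~\cite{J} classified their orientably regular embeddings for $n>2$. Jones and Kwon~\cite{JK} then showed that nonorientable regular embeddings exist just for $n=3$ and $4$, and for $(d,n)=(2,2)$, $(1,6)$ and $(2,6)$.

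Here we consider arbitrary Cartesian products. A graph is \emph{prime} if it is not a Cartesian product of two smaller graphs. By theorems of Sabidussi and Vizing~\cite[Ch.~6]{HIK}, a graph has a unique prime factorisation, and its automorphisms can permute only isomorphic factors. A graph with a regular embedding is edge-transitive, so it is a Cartesian power $X^d$ of a prime graph $X$.

By a \emph{dihedral system} $\s=(A;s_i)$ we mean a finite group $A$ with an inverse-closed generating set of distinct non-identity elements $s_i$ $(i\in\Z_k)$, such that $s_i\mapsto s_{i+1}$ and $s_i\mapsto s_{-i}$ extend to automorphisms of $A$. Such systems are familiar from the theory of balanced Cayley maps~\cite{SS}. Isomorphisms of systems must respect the subscripts. The \emph{Cayley graph} of $\s$ has vertex set $A$ and edges $\{y,ys_i\}$.

Put $E=\{i\in\Z_k\mid 2i=0\}$. Let $W(\s)$ be the set of functions $f:\Z_k\to E$ such that $s_i\mapsto f(i)$ extends to a homomorphism $A\to E$, and $s_i\mapsto s_{i+f(i)}$ extends to an automorphism of $A$. Let $W^+(\s)$ consist of those $f\in W(\s)$ with $f(-1-i)=f(i)$ for all $i$, and define
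\[
\nu_d(\s)=\begin{cases}|W(\s)|^{(d-1)/2}&\text{if $d$ is odd,}\\
|W(\s)|^{(d-2)/2}\,|W^+(\s)|&\text{if $d$ is even.}\end{cases}
\]
Thus $\nu_d(\s)=1$ whenever $k$ or $|A|$ is odd. We prove the following.

\begin{theorem}\label{main}
Let $X$ be any connected graph, and let $d\ge3$. Then $X^d$ has a nonorientable regular embedding if and only if $X$ is not bipartite and is the Cayley graph of a dihedral system.

If $X$ is prime and not bipartite, these embeddings are the maps $\N(\s,t)$ constructed in Section~2. Up to isomorphism there are exactly $\sum_\s\nu_d(\s)$ of them, where $\s$ ranges over the isomorphism classes of dihedral systems with Cayley graph $X$.
\end{theorem}

The condition on $X$ is still sufficient when $d=2$, but it is no longer necessary. The two embeddings of $H(2,6)$ belong to an infinite family of \emph{exceptional maps}. These are the lifts, defined in Section~2, of two embeddings of $K_6^2$ and two of $(K_{6,6}-6K_2)^2$.

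\begin{theorem}\label{square}
Let $X$ be a connected graph of prime valency. Then $X^2$ has a nonorientable regular embedding if and only if either
\begin{enumerate}
\item[\rm(1)] $X$ is not bipartite and is the Cayley graph of a dihedral system, or
\item[\rm(2)] $X$ is a regular covering of $K_6$ along which $A_6$ lifts.
\end{enumerate}
Every such embedding is a map $\N(\s,0)$ or an exceptional map.
\end{theorem}

Since $K_2^2$ is dealt with in~\cite{JK}, the only Cartesian products left open are the squares of prime graphs of composite valency. For these we prove only the sufficiency of condition~(1). The proof of Theorem~\ref{main} is elementary, whereas that of Theorem~\ref{square} depends on the classification of finite simple groups.

Section~2 contains the constructions. We prove Theorem~\ref{main} in Section~3 and Theorem~\ref{square} in Section~4.

\section{Construction of nonorientable product maps}

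Two vertices of $X^d$ are adjacent if they differ in one coordinate, and are adjacent there. This coordinate is the \emph{direction} of the edge. The edges with a given direction form parallel copies of $X$, called \emph{fibres}. A \emph{square} is a $4$-cycle using two directions. Two adjacent edges with different directions lie in a unique square. If $X$ is prime then $\Aut X^d=\Aut X\wr S_d$, so automorphisms permute the directions, the fibres and the squares.

Let $X$ be the Cayley graph of a dihedral system $\s$ with $k\ge2$. Let $d\ge2$ and $N=kd$, so that multiplication by $d$ embeds $\Z_k$ in $\Z_N$. If $s_0^{-1}=s_c$ then $s_i^{-1}=s_{i+c}$ for all $i$, and hence $c\in E$. The set $W(\s)$ contains $0$ and is invariant under the substitutions $i\mapsto\pm i+j$. Each $f\in W(\s)$ is constant on cosets of $E$, since $i\mapsto i+f(i)$ is injective.

A \emph{twist} is a function $t:\Z_N\to E$ such that
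\begin{itemize}
\item $t(-a)=t(a)$ for all $a$, and $t(a)=0$ if $d$ divides $a$;
\item for each $a$, the function $i\mapsto t(a+di)$ lies in $W(\s)$.
\end{itemize}
A twist is constant on cosets of $dE$. It is specified by the functions $f_j(i)=t(j+di)$ in $W(\s)$, for $0<j<d$, subject only to $f_{d-j}(i)=f_j(-1-i)$. There are therefore $\nu_d(\s)$ twists.

For $0\le j<d$ let $x_{j+di}\in A^d$ have entry $s_i$ in coordinate $j$ and $1$ elsewhere. Then $X^d$ is the Cayley graph of $A^d$ with generators $x_a$ $(a\in\Z_N)$. The permutations
\[
R:x_a\mapsto x_{a+1}\qquad\text{and}\qquad\tau:x_a\mapsto x_{-a}
\]
induce isomorphisms between direct factors, so they extend to automorphisms of $A^d$. In particular, $(A^d;x_a)$ is also a dihedral system.

Fix a twist $t$. Working in each direct factor, we see that $x_a\mapsto t(b-a)$ extends to a homomorphism $\chi_b:A^d\to E$ for each $b$. Similarly $x_b\mapsto x_{b+dt(b-a)}$ extends to an automorphism of $A^d$ for each $a$. Since $\chi_b$ depends only on the coset $b+dE$, we obtain a homomorphism
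\[
\theta:A^d\to\Aut A^d,\qquad \theta_y(x_b)=x_{b+d\chi_b(y)}.
\]
Checking on generators gives $\theta_{\theta_y(y')}=\theta_{y'}$, and $\delta\theta_y\delta^{-1}=\theta_{\delta(y)}$ for $\delta\in\langle R,\tau\rangle$. The graph automorphisms $\lambda_y:y'\mapsto y\,\theta_y(y')$ therefore satisfy
\begin{equation}\label{lambda}
\lambda_y\lambda_{y'}=\lambda_{y\theta_y(y')},\qquad
\delta\lambda_y\delta^{-1}=\lambda_{\delta(y)}.
\end{equation}
So they form a group $\Lambda$, regular on the vertices and normalised by $\langle R,\tau\rangle$. Put $L=\lambda_{x_0}R^{dc}$.

\begin{prop}\label{construct}
The triple $(R,\tau,L)$ defines an orientable regular embedding $\M(\s,t)$ of $X^d$, with automorphism group $\Lambda\rtimes\langle R,\tau\rangle$. If $X$ is not bipartite, its Petrie dual $\N(\s,t)$ is nonorientable.
\end{prop}

\begin{proof}
Take $v=1$ and $w_a=x_a$. Since $t(dc)=0$, equation~(\ref{lambda}) gives $L^2=\lambda_{x_0x_{dc}}=1$. Also $Lv=w_0$, and $\tau$ commutes with both $\lambda_{x_0}$ and $R^{dc}$. The stabiliser of $v$ in $\Lambda\langle R,\tau\rangle$ is $\langle R,\tau\rangle$, so the triple is admissible. It generates this whole group because $X^d$ is connected. The map is orientable since $\Lambda\langle R\rangle$ contains $R$ and $L$ but not $\tau$. Any odd cycle then reverses orientation in the Petrie dual.
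\end{proof}

For $t=0$ this generalises Jones's construction of reflexible Hamming maps~\cite{J}. The groups $A=\Z_3$ and $\Z_2^2$ give the maps for $H(d,3)$ and $H(d,4)$, obtained by Petrie duality in~\cite{JK}. The twists are analogous to the shifts by half the valency which occur in the orientably regular embeddings of cubes~\cite{CCD}.

For an example with non-zero twists, let $A=\Z_3^3\rtimes\{1,g_0,g_1,g_2\}$, where $g_i$ fixes the basis vector $e_i$ and negates the other two. For $i\in\Z_6$ put $s_i=((-1)^ie_i,g_i)$, with the subscripts on the right read mod~$3$. Then $s_{i+3}=s_i^{-1}$. Signed permutation matrices induce automorphisms of $A$, and these realise every permutation of the $s_i$ commuting with inversion. So $\s$ is a dihedral system, and $W(\s)$ corresponds to the four homomorphisms $A\to\Z_2$, two of which lie in $W^+(\s)$. The relation $s_0^3s_1^3s_2^3=1$ shows that $X$ is not bipartite. It is prime, since it is edge-transitive and its order $108$ is not a proper power. By Theorem~\ref{main}, $X^d$ has at least $2^{d-1}$ nonorientable regular embeddings for each $d\ge3$.

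\medskip

We now construct the exceptional maps. The involutory outer automorphisms of $S_6$ are all conjugate under $S_6$. Choose one, $\omega$. Its fixed subgroup $F$ is a Frobenius group of order $20$ fixing a point, say $0$. Let $\hat G\cong\Aut S_6$ be the group acting on $K_6^2$ generated by the pairs $(g,g^\omega)$, for $g\in S_6$, and the transposition $z$ of the coordinates. It is transitive, since $\omega$ sends a point stabiliser to a transitive subgroup $PGL_2(5)$. The stabiliser of $(0,0)$ thus has order $40$, so
\begin{equation}\label{cent}
\hat G_{(0,0)}=F\times\langle z\rangle=C_{\hat G}(z).
\end{equation}

Let $Y_1=K_6$. Let $Y_2=K_{6,6}-6K_2$ be its bipartite double, on which $S_6\times\{\pm1\}$ acts. Define $G_i\le\Aut Y_i^2$ by
\begin{align*}
G_1&=\{(g,g^\omega)\mid g\in A_6\}\,\langle z\rangle,\\
G_2&=\{((g,\eps),(g^\omega,\eps'))\mid g\in S_6,\ \eps\eps'=\sgn g\}\,\langle z\rangle.
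\end{align*}
These groups have orders $720$ and $2880$.

\begin{lemma}\label{four}
For $i=1,2$, the admissible triples for $Y_i^2$ which generate $G_i$ define exactly one Petrie dual pair of maps.
\end{lemma}

\begin{proof}
Take a vertex $v$ over $(0,0)$ fixed by $z$, and let $w_0$ be its neighbour over $(1,0)$. The stabiliser of $v$ in $G_i$ is $(F\cap A_6)\times\langle z\rangle$, a dihedral group of order $20$ acting naturally on the ten neighbours. Let $\langle\mu\rangle\cong\Z_4$ be the stabiliser of $1$ in $F$. We must take $\tau=\mu^2$, and $R$ can be any of the four elements of order $10$ fixing $v$. The diagonal action of $\langle\mu\rangle$ normalises $G_i$, fixes $v$ and $w_0$, and permutes these four elements transitively. So the choice of $R$ is immaterial.

An element transposing $v$ and $w_0$ comes from some $g\in PGL_2(5)$ transposing $0$ and $1$. There are four such $g$, and together with $\langle\mu\rangle$ they form a dihedral group of order $8$. They are therefore involutions commuting with $\tau$. Since $\mu$ is odd, two of them are even and two are odd. The even ones give the two choices $L$ and $L\tau$ in $G_1$, and the odd ones give those in $G_2$.
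\end{proof}

The pair for $G_1\cong PGL_2(9)$ is that of Jones and Kwon~\cite{JK}.

Now let $X\to Y_i$ be a regular covering, with covering group $K^*$, along which $A_6$ lifts (if $i=1$) or $S_6\times\{\pm1\}$ lifts (if $i=2$). Then $G_i$ lifts to a group $G\le\Aut X^2$ with $G/(K^*\times K^*)=G_i$. Since $K^*\times K^*$ acts freely on vertices and on edges, vertex and edge stabilisers lift isomorphically. The triples in Lemma~\ref{four} thus lift to admissible triples for $X^2$. We call the resulting maps \emph{exceptional}.

\begin{lemma}\label{exc}
Every exceptional map is nonorientable.
\end{lemma}

\begin{proof}
The element $R^5$ lies over $z$, and we denote it by $z$ also. The square on $w_0,v,w_5$ is the only $\tau$-invariant square through $vw_0$, and the only one through $vw_5$. So $L$ and $z$ preserve it, reflecting it in a midline and a diagonal respectively. Hence $(Lz)^4$ fixes its vertices, and equals $1$ or $\tau$.

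If $(Lz)^4=1$ then $LzL$ commutes with $z$, so by~(\ref{cent}) its image in $\hat G$ fixes $(0,0)$. However, $LzLv=Lw_5$ lies over $(1,1)$. Thus $\tau=(Lz)^4\in\langle R,L\rangle$.
\end{proof}

For instance, all automorphisms of $K_6$ lift to its homology covering mod~$m$, which has $6m^{10}$ vertices and is bipartite if $m$ is even. This shows that the bound $d\ge3$ in Theorem~\ref{main} cannot be lowered, even by excluding finitely many graphs:

\begin{corollary}
There are infinitely many bipartite graphs $X$ such that $X^2$ has a nonorientable regular embedding.
\end{corollary}

\section{Classification of nonorientable product maps}

Let $X$ be a prime graph of valency $k$, and let $d\ge2$ with $N=kd\ge3$. Let $\M$ be a regular embedding of $X^d$ with admissible triple $(R,\tau,L)$. Since $\langle R\rangle$ permutes the directions transitively, $vw_a$ and $vw_b$ have the same direction if and only if $a\equiv b$ mod~$d$.

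Put $r=R^d$, and let $X_0$ be the fibre containing $vw_0$. As in~\cite{JK}, we consider its stabiliser $H=\langle r,\tau,L\rangle$ in $G$. For a closed walk in $X_0$, all the exponents in~(\ref{walk}) are multiples of $d$.

The fibres parallel and adjacent to $X_0$ pass through the vertices $w_a$ with $a\in\Omega:=\Z_N\setminus d\Z_N$, one through each. Thus we have an action $\phi$ of $H$ on $\Omega$, with
\[
\phi(r):a\mapsto a+d,\qquad\phi(\tau):a\mapsto-a.
\]
The permutation $\sigma=\phi(L)$ satisfies $\sigma^2=1$ and $\sigma(-a)=-\sigma(a)$. It is an isomorphism invariant of $\M$, and Petrie duality replaces it with $-\sigma$. In particular, the four maps in Lemma~\ref{four} are distinct.

\begin{lemma}\label{cube}
If $d\ge3$ then every square preserves orientation, and $2\sigma(a)=2ea$ for all $a\in\Omega$, where $e=\sigma(1)$.
\end{lemma}

\begin{proof}
A local orientation at a vertex $u$ orders its neighbours cyclically. Let $\angle(xuy)\in\Z_N$ be the number of steps from $x$ to $y$ in this order. If $uu'y'y$ is a square, and the orientations at $u$ and $u'$ agree along the edge $uu'$, then
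\begin{equation}\label{angle}
\angle(uu'y')=\sigma\bigl(\angle(u'uy)\bigr).
\end{equation}
Indeed, by flag-transitivity we may take $u=v$, $u'=w_0$ and $y=w_a$, with the orientation given by $R$. The neighbours of $w_0$ are then $v=Lw_0,Lw_1,\ldots$ in order, and $y'=Lw_{\sigma(a)}$.

Carry an orientation repeatedly around a square $u_0u_1u_2u_3$, and let $\alpha_i=\angle(u_{i+1}u_iu_{i-1})$, measured at the $i$-th step. By~(\ref{angle}),
\begin{equation}\label{alpha}
\alpha_{i+1}=-\sigma(\alpha_i),\qquad\text{so}\qquad\alpha_{i+2}=\alpha_i.
\end{equation}
If the square reverses orientation then $\alpha_{i+4}=-\alpha_i$, so $N$ is even and every $\alpha_i$ equals $m:=N/2$.

Suppose that this happens. Use a third direction to extend the square to a $3$-cube, with opposite face $u_0'u_1'u_2'u_3'$, and put $\beta_i=\angle(u_{i+1}u_iu_i')$. Then $\beta_i\ne0,m$, so the four side faces preserve orientation. The six faces have sum $0$ mod~$2$, so the opposite face reverses orientation, and its angles also equal $m$. Applying~(\ref{angle}) along $u_iu_i'$ to both side faces, and then along $u_iu_{i+1}$, we obtain
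\[
\sigma(\beta_i+m)=\sigma(\beta_i)+m,\qquad\beta_{i+1}=\sigma(\beta_i)+m.
\]
Hence $\beta_{i+2}=\sigma(\beta_{i+1}+m)=\beta_i$. But $\beta_4=-\beta_0$, so $\beta_0\in\{0,m\}$, a contradiction. Thus all squares preserve orientation.

Now let $a,b,a+b\in\Omega$. The edges from $v$ to $w_0$, $w_a$ and $w_{a+b}$ span a $3$-cube, and we can choose local orientations at its vertices agreeing along all its edges. Direct its six face boundaries coherently, as on the surface of a solid cube, and measure the angles $\alpha_i$ of each face accordingly. The three angles at any vertex then have sum $0$, and we may assume that those at $v$ are $a$, $b$ and $-a-b$.

By~(\ref{alpha}), each face has equal angles at its two vertices at odd distance from $v$. For the faces containing $v$ these angles are
\[
\xi_1=-\sigma(a),\qquad\xi_2=-\sigma(b),\qquad\xi_3=\sigma(a+b).
\]
Let $\eta_1,\eta_2,\eta_3$ be those for the opposite faces. At the three neighbours of $v$, and at its antipode, we have
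\[
\eta_1+\xi_2+\xi_3=\xi_1+\eta_2+\xi_3=\xi_1+\xi_2+\eta_3=\eta_1+\eta_2+\eta_3=0.
\]
Therefore $2(\xi_1+\xi_2+\xi_3)=0$, that is, $2\sigma(a+b)=2\sigma(a)+2\sigma(b)$. Since $d\ge3$, we have $1,2\in\Omega$, and every element of $\Omega$ can be reached from $1$ by steps of $1$ or $2$ within $\Omega$. Induction gives $2\sigma(a)=2ea$.
\end{proof}

\begin{lemma}\label{petrie}
Let $d\ge3$.
\begin{enumerate}
\item[\rm(a)] If $\M$ is nonorientable, then $X$ is not bipartite and the Petrie dual of $\M$ is orientable.
\item[\rm(b)] If $\M$ is orientable and $X$ is not bipartite, then $\sigma(a)=a+dg(a)$ for some function $g:\Omega\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle space of $X^d$ over $\Z_2$ is spanned by the squares and the cycles in fibres, and $G$ is transitive on fibres. By Lemma~\ref{cube}, $\M$ is therefore orientable if and only if all closed walks in $X_0$ preserve orientation. This deals with $X=K_2$, so assume that $k\ge2$. Then $N':=N/\gcd(2,N)\ge3$, and $\sigma(a)\equiv ea$ mod~$N'$.

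Apply $\phi$ to the relation~(\ref{walk}) for a closed walk of length $l$ in $X_0$. Modulo $N'$, the left side acts as $a\mapsto e^la+\text{constant}$. Comparing the values at $a=1$ and $a=2$ shows that $e^l\equiv1$ or $-1$ mod~$N'$, as the walk preserves or reverses orientation. Likewise $L^2=1$ gives $e^2\equiv1$.

In case~(a) some closed walk in $X_0$ reverses orientation, so it has odd length and $e\equiv-1$. The orientation-reversing closed walks in $X_0$ are then exactly those of odd length, so the Petrie dual is orientable.

In case~(b) an odd cycle gives $e\equiv1$, so $2(\sigma(a)-a)=0$. Now $r$ fixes every direction, so the relation for this cycle shows that an odd power of $L$, and hence $L$ itself, does too. Thus $\sigma(a)\equiv a$ mod~$d$, and (b) follows.
\end{proof}

The next lemma also applies when $d=2$.

\begin{lemma}\label{recognise}
Suppose that $\M$ is orientable, $X$ is not bipartite, and $\sigma(a)=a+dg(a)$ with $g:\Omega\to E$. Then $\M\cong\M(\s,t)$ for a dihedral system $\s$ with Cayley graph $X$ and a twist $t$. Both $t$ and the isomorphism class of $\s$ are determined by $\M$.
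\end{lemma}

\begin{proof}
We first find $\s$. We have $g(-a)=g(a)$, and $g$ is constant on cosets of $dE$ since $\sigma$ is injective. Consider a word $h=r^{n_q}L\cdots r^{n_1}Lr^{n_0}$, and put $n=n_0+\cdots+n_q$ and $p_j=n_0+\cdots+n_{j-1}$. Then
\[
\phi(h)(a)=a+d\Bigl(n+\sum_{j=1}^qg(a+dp_j)\Bigr).
\]
So if $h=1$ in $G$, then
\begin{equation}\label{sum}
n+\sum_{j=1}^qg(a+dp_j)=0\quad\text{in $\Z_k$, for all $a\in\Omega$,}
\end{equation}
and in particular $n\in E$.

Applying~(\ref{sum}) to a cycle of odd length $l$ in $X_0$, we find integers $m_1,\ldots,m_l$ and a constant $c\in E$ such that
\[
\sum_{i=1}^lg(a+dm_i)=c\quad\text{for all }a\in\Omega.
\]
For an arbitrary relation $h=1$, replace $a$ with $a+dm_i$ in~(\ref{sum}) and sum over $i$. This gives $ln+qc=0$, so $n+qc=0$. Hence $r\mapsto1$, $L\mapsto c$ defines a homomorphism $\pi$ from $H^+=\langle r,L\rangle$ to $\Z_k$. It is the only one with $r\mapsto1$, since $L^2=1$ and the relation for the odd cycle determine the image of $L$.

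The group $H^+$ is regular on the arcs of $X_0$, so $A=\ker\pi$, a complement for $\langle r\rangle$, is regular on its vertices. Put $y_a=R^aLr^cR^{-a}$. Then $y_av=w_a$ and $y_a^{-1}=y_{a+dc}$, and
\begin{equation}\label{conj}
Ry_aR^{-1}=y_{a+1},\qquad\tau y_a\tau=y_{-a}.
\end{equation}
The elements $s_i=y_{di}$ are those elements of $A$ which send $v$ to a neighbour. By~(\ref{conj}) they form a dihedral system $\s$, with Cayley graph $X_0\cong X$.

Next define $t=g+c$ on $\Omega$, and $t=0$ elsewhere. Then $t$ is even and constant on cosets of $dE$, and $\phi(y_0)(b)=b+dt(b)$. We claim that if $a\not\equiv b$ mod~$d$ then
\begin{equation}\label{comm}
y_ay_{b'}=y_by_{a'},\quad\text{where }a'=a+dt(b-a),\ \ b'=b+dt(b-a).
\end{equation}
Let $u$ be the fourth vertex of the square on $w_a,v,w_b$. Conjugating the formula for $\phi(y_0)$ by powers of $R$ gives $y_aw_{b'}=u=y_bw_{a'}$. So both sides of~(\ref{comm}) send $v$ to $u$. The left side sends $w_{b'+dc}$ to $y_av=w_a$. On the right, $y_{a'}$ sends $w_{b'+dc}$ to the fourth vertex of the square on $w_{a'},v,w_{b+dc}$. Then $y_b$ sends these three vertices to $u,w_b,v$, and hence sends the fourth to $w_a$. The two sides lie in $G^+$ and agree on an arc, which proves~(\ref{comm}).

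To show that $t$ is a twist, fix $a\in\Omega$. Since $\phi(s_i)(a)=a+dt(a-di)$, the action of $A$ on the set $a+dE$ gives a homomorphism $\chi:A\to E$ with $\chi(s_i)=t(a-di)$. Taking $b=di$ in~(\ref{comm}) gives
\[
y_as_{i+\chi(s_i)}=s_iy_{a+d\chi(s_i)},
\]
and the same holds with $a$ replaced by any element of $a+dE$. Let $h$ be a word in the $s_i$, and form $\hat h$ by replacing each $s_i$ with $s_{i+\chi(s_i)}$. By induction on its length, $y_a\hat h=hy_{a+d\chi(h)}$. So the value of $\hat h$ depends only on that of $h$, and $h\mapsto\hat h$ is an endomorphism of $A$. It permutes the generators, so it is an automorphism. Thus $i\mapsto t(a-di)=t(-a+di)$ lies in $W(\s)$, and $t$ is a twist.

Let $\tilde G$ be the abstract group with generators $R$, $\tau$ and $y_a$, subject to $R^N=\tau^2=(R\tau)^2=1$, the relations of $A$ among the $y_{di}$, and (\ref{conj}) and~(\ref{comm}). Each subgroup $\tilde A_j=\langle y_{j+di}\mid i\in\Z_k\rangle$ has order at most $|A|$. By~(\ref{comm}) we can sort any word in the $y_a$ according to the residues of its subscripts mod~$d$. Hence $\tilde G=\tilde A_0\cdots\tilde A_{d-1}\langle R,\tau\rangle$ has order at most $2N|A|^d=|G|$, and so $\tilde G\cong G$. By~(\ref{lambda}), the same relations hold in $\Aut\M(\s,t)$ with $y_a=\lambda_{x_a}$, and this group has the same order. In both groups $L=y_0R^{dc}$, so $\M\cong\M(\s,t)$.

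Finally, the uniqueness of $\pi$ shows that $\s$ and $t$ were obtained canonically from the admissible triple. For a map $\M(\s,t)$ as constructed in Section~2, the kernel of $\pi$ is $H^+\cap\Lambda$. Moreover $y_a=\lambda_{x_a}$, and $y_0$ sends $x_b$ to $x_0x_{b+dt(b)}$. So we recover the original system and twist, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Proposition~\ref{construct}. For prime $X$, Lemmas~\ref{petrie} and~\ref{recognise}, applied to a nonorientable map and its Petrie dual, give necessity and the classification. The enumeration follows since $\s$ has $\nu_d(\s)$ twists.

For arbitrary $X$, a nonorientable regular embedding of $X^d$ forces $X=Y^m$ with $Y$ prime. By the prime case, $Y$ is a non-bipartite Cayley graph of a dihedral system $(A;s_i)$. The same is then true of $X$, with the system $(A^m;x_a)$ of Section~2.
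\end{proof}

For $X=K_n$, a dihedral system gives an orientable regular embedding of $K_n$, so $n\le4$ by~\cite{JJ}. There is one system for each of $K_3$ and $K_4$, with $W(\s)=\{0\}$, and we recover the theorem of~\cite{JK} for $d\ge3$. Similarly, for $d\ge3$ the power $C_n^d$ of a cycle has one nonorientable regular embedding if $n$ is odd, and none if $n$ is even.

\section{Classification for squares of graphs of prime valency}

We need the following consequences of the classification of finite simple groups. Part~(a) is \cite[Proposition~3.3]{GLX}, part~(b) can be found in~\cite{J02}, and part~(c) is the Schreier property.

\begin{prop}\label{cfsg}
{\rm(a)} Let $J=J_0J_1$ be almost simple with socle $T$, where $J_0\cong J_1$. Then either $J_0$ and $J_1$ both contain $T$, or they are almost simple with socles isomorphic to $S$, where $(T,S)$ is $(A_6,A_5)$, $(M_{12},M_{11})$, $(P\Omega_8^+(q),\Omega_7(q))$, or $(Sp_4(q),SL_2(q^2))$ with $q\ge4$ even.

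{\rm(b)} The socle of an insoluble transitive group of prime degree $p$ is $A_p$, or $PSL_2(11)$ or $M_{11}$ with $p=11$, or $M_{23}$ with $p=23$, or $PSL_m(q)$ with $p=(q^m-1)/(q-1)$. In the last case the group acts as a subgroup of $P\Gamma L_m(q)$ on points or hyperplanes.

{\rm(c)} The outer automorphism group of a finite simple group is soluble.
\end{prop}

Let $\M$ be a nonorientable regular embedding of $X^2$, where $X$ has prime valency $p$. If $X$ is not prime then it is a power of $K_2$, which Theorem~\ref{main} excludes. So $X$ is prime, and we keep the notation of Section~3.

If $p=2$ then $X$ is a cycle $C_n$ with $n\ne4$, and $|G|=8n^2=|\Aut X^2|$. So there is only one Petrie dual pair of regular embeddings. It contains the orientable map $\M(\s,0)$ with $\s=(\Z_n;1,-1)$. Hence $\M\cong\N(\s,0)$ and $n$ is odd.

Assume now that $p$ is odd. We will reduce to a factorisation of an affine or almost simple group. A similar strategy was used by Caprace~\cite{Ca} for lattices in products of trees.

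Let $G^0$ be the subgroup of index $2$ in $G$ preserving both directions. The stabilisers $H_0=H$ and $H_1=RHR^{-1}$ of the two fibres through $v$ meet in $D=\langle r,\tau\rangle$, of order $2p$. Comparing orders gives $G^0=H_0H_1$.

The fibres parallel to $X_0$ are the vertices of a graph $\Phi\cong X$. The group $G^0$ acts on $\Phi$ with vertex stabiliser $H_0$, which acts on the neighbours through $\phi$. Let $K_0$ be the kernel of the action on $\Phi$, and let $K_1=RK_0R^{-1}$. Since $D$ is faithful on $\Omega$, we have $K_i\cap D=1$. Hence $K=K_0\times K_1$ is normal in $G$, with $K\cap H_i=K_i$ and $K\cap G_v=1$. Using bars for images mod~$K$, we obtain
\begin{equation}\label{order}
|\bar G^0|=|\bar H_0|^2/2p,\qquad\text{so}\qquad\bar H_0\cap\bar H_1=\bar D.
\end{equation}
By connectedness, no automorphism of $\Phi$ of order $p$ fixes an arc. So $p$ divides $|\bar H_0|$, and hence $|\bar G^0|$, exactly once.

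Let $M/K$ be the largest normal subgroup of $\bar G^0$ of order coprime to $p$. Then $M$ is normal in $G$. The group $\phi(M\cap H_0)$ is an intransitive normal subgroup of a transitive group of prime degree, so it is trivial. Thus an element of $M$ fixing a vertex of $\Phi$ fixes all its neighbours, and therefore lies in $K_0$. So $M/K_0$ is semiregular on $\Phi$, and
\[
J:=G^0/M=J_0J_1,\qquad\text{where }J_i=H_iM/M\cong\bar H_i.
\]
Every nontrivial normal subgroup of $J$ has order divisible by $p$, while $p^2$ does not divide $|J|$. So $J$ has a unique minimal normal subgroup $T$, which is simple. If $T\cong\Z_p$, then $T$ is self-centralising by the Schur--Zassenhaus theorem, and $J\le AGL_1(p)$. Otherwise $J$ is almost simple.

\begin{lemma}\label{affine}
If $J\le AGL_1(p)$ then $X$ is not bipartite, and $\M\cong\N(\s,0)$ for a dihedral system $\s$ with Cayley graph $X$.
\end{lemma}

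\begin{proof}
The Sylow $2$-subgroups of $H_0/K_0$ are cyclic, so $K_0$ contains $L$ or $L\tau$. Call this element $L'$. The map with triple $(R,\tau,L')$ has $\sigma=1$, and it is orientable since $\tau\notin K\langle R\rangle$. It must therefore be the Petrie dual of $\M$, and $X$ cannot be bipartite. Now apply Lemma~\ref{recognise}, noting that $E=\{0\}$.
\end{proof}

Suppose from now on that $J$ is almost simple. By Proposition~\ref{cfsg}(a), $J_0$ is almost simple, and the order of its socle $S$ has the same prime divisors as $|T|$. In particular $S$ contains the image of $r$. Hence $J_0/S$ is a $2$-group, generated by the images of $L$ and $\tau$, and $\bar H_0$ acts faithfully on $\Omega$.

The involution $\tau$ fixes exactly one point of $\Omega$. In Proposition~\ref{cfsg}(b), involutions in $PSL_2(11)$, $M_{11}$ and $M_{23}$ fix $3$, $3$ and $7$ points, and these groups are self-normalising in $S_p$. In the projective case $m$ is prime. If $m$ is odd, an involutory collineation fixes a line or a Baer subgeometry pointwise. We conclude that $p\ge5$ and
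\begin{equation}\label{socle}
S\cong A_p,\quad\text{or}\quad S\cong SL_2(p-1)\text{ with $p$ a Fermat prime.}
\end{equation}

\begin{lemma}\label{proper}
The subgroup $J_0$ does not contain $T$.
\end{lemma}

\begin{proof}
Suppose that $S=T$. Then $J/T$ is a product of two $2$-groups, so by~(\ref{order}) the numbers $|\bar M|$ and $|T|/p$ have the same odd part. There is an odd prime $\ell$ which divides $|T|$ exactly once and does not divide $p(p-1)$. Indeed, in the first case of~(\ref{socle}) take any prime between $p/2$ and $p$, and in the second take $\ell=3$.

Some chief factor $V$ of $\bar G^0$ within $\bar M$ has order divisible by $\ell$ but not by $\ell^2$, so $V$ is simple. The socle of $\bar H_0$ is perfect and contains $\bar r$. By Proposition~\ref{cfsg}(c), $\bar r$ induces an inner automorphism of $V$, and this is trivial since $p$ does not divide $|V|$. As $\bar r$ acts coprimely on $\bar M$, it follows that $\ell$ divides $|C_{\bar M}(\bar r)|$.

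On the other hand, put $C=\langle\bar r\rangle$, and suppose that $h_0h_1$ normalises $C$, with $h_i\in\bar H_i$. Then $h_1Ch_1^{-1}=h_0^{-1}Ch_0$ lies in $\bar H_0\cap\bar H_1=\bar D$, so it equals $C$. Thus
\[
N_{\bar G^0}(C)=N_{\bar H_0}(C)\,N_{\bar H_1}(C).
\]
Each factor has order dividing $p(p-1)$, since $\bar H_i$ embeds in $S_p$. So $\ell$ does not divide $|N_{\bar G^0}(C)|$, a contradiction.
\end{proof}

By Proposition~\ref{cfsg}(a) and~(\ref{socle}), either $T=A_6$ with $p=5$, or $T=Sp_4(q)$ with $q\ge4$ even and $p=q^2+1$. In either case $M$ has $|J:J_0|>2$ orbits on $\Phi$. Since $p$ is prime, the neighbours of a vertex lie in one $M$-orbit or in $p$ distinct orbits. By connectedness, the first possibility would allow at most two orbits. So $\Phi$ is a regular covering of a simple graph $Y=\Phi/M$ of valency $p$, on which $J$ acts with vertex stabiliser $J_0$.

\begin{lemma}\label{sp}
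The case $T=Sp_4(q)$ does not arise.
\end{lemma}

\begin{proof}
The subgroups $SL_2(q^2)$ of $T$ form two conjugacy classes, transposed by a graph automorphism, and one class consists of the field extension subgroups~\cite[Table~8.14]{BHR}. If the socles of $J_0$ and $J_1$ were conjugate in $J=J_0J_1$, they would be equal, and normal in $J$. So $J$ preserves each class. We may therefore assume that for every vertex $y$ of $Y$ the socle $S_y$ of $J_y$ is a field extension subgroup.

Let $y$ and $y'$ be adjacent. The elements of odd order in $J_y\cap J_{y'}$ generate a Borel subgroup $B$ of both $S_y$ and $S_{y'}$. Identify $\F_q^4$ with the natural module $\F_{q^2}^2$ for $S_y$, with $B$ upper triangular. Then $B$ contains $\mathrm{diag}(\zeta,\zeta^{-1})$ for a primitive element $\zeta$ of $\F_{q^2}$. Since $q>2$ we have $\zeta^{-1}\ne\zeta,\zeta^q$, so an $\F_q$-linear map commuting with this matrix is diagonal over $\F_{q^2}$. If it also commutes with the unipotent elements of $B$, it is scalar.

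Thus the centraliser of $B$ in $\mathrm{End}(\F_q^4)$ is the field $\F_{q^2}$, whose centraliser in $T$ is $S_y$. So $B$ determines $S_y$, and $S_y=S_{y'}$. Since $Y$ is connected, $S$ is normal in $J$, a contradiction.
\end{proof}

\begin{lemma}\label{a6}
If $T=A_6$ then $X$ satisfies condition~{\rm(2)} of Theorem~\ref{square}, and $\M$ is exceptional.
\end{lemma}

\begin{proof}
The normaliser in $\Aut A_6$ of a subgroup $A_5$ is a subgroup $S_5$ of $S_6$. So $(J,J_i)$ is $(A_6,A_5)$ or $(S_6,S_5)$. In either case $Y=K_6$, which gives condition~(2). By~(\ref{order}), $|\bar M|=1$ or $2$ respectively.

Choose coordinates so that the involution $z=R^5$ simply transposes them. Then $K=K^*\times K^*$ for some $K^*\le\Aut X$. The group $M$ induces the same semiregular group $M^*$ on each coordinate, with $|M^*:K^*|=|\bar M|$ and $X/M^*=K_6$. Since $J$ is transitive on $K_6^2$ and normalised by $z$, it acts as $\{(g,g^\omega)\mid g\in J\}$ for an involutory outer automorphism $\omega$ of $S_6$. If $|\bar M|=1$, this shows that $G/K=G_1$.

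If $|\bar M|=2$ then $X/K^*$ is a connected double covering of $K_6$ along which $S_6$ lifts. The triangles of $K_6$ span its cycle space and all lift in the same way. So they all lift to hexagons, and $X/K^*=Y_2$. Now $\bar G^0$ has index $2$ in the group of all pairs $((g,\eps),(g^\omega,\eps'))$, and it maps onto $S_6$. It also contains the generator of $\bar M$, for which $g=1$ and $\eps=\eps'=-1$. It is therefore defined by $\eps\eps'=1$ or by $\eps\eps'=\sgn g$. The first of these groups is intransitive on $Y_2^2$, so $G/K=G_2$.

In both cases $(R,\tau,L)$ projects to an admissible triple generating $G_i$, so $\M$ is a lift of one of the maps in Lemma~\ref{four}.
\end{proof}

Lemmas~\ref{affine}--\ref{a6} give the necessity and the classification in Theorem~\ref{square}. Sufficiency follows from Proposition~\ref{construct} and Lemma~\ref{exc}.

\end{document}
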